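\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Invariant Cayley fibrations]{The classification of invariant Cayley fibrations in the Bryant--Salamon Spin(7) manifold}
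\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symmetry group of the Bryant--Salamon $\Spin(7)$ manifold has eight conjugacy classes of connected $3$-dimensional subgroups. Trinca described the invariant Cayley fibration for three of them. We describe it for the other five, on the complete manifold and on its asymptotic cone. Two of the new fibrations are explicit smooth maps onto $\R^4$, so their fibres are disjoint. The first has generic fibre $T^*S^2$ and nodal fibres over a M\"obius band, and the second has generic fibre $T^3\times\R$. We also classify all Cayley submanifolds of cohomogeneity one in the complete manifold, and we show that the ODE which Trinca left unintegrated has no Liouvillian first integral.
\end{abstract}

\maketitle

\section{Introduction}

The first complete metric with holonomy $\Spin(7)$ was found by Bryant and Salamon in 1989 \cite{BS89}. It lives on the negative spinor bundle $M$ of $S^4$ and depends on a scale $c>0$. The value $c=0$ gives its asymptotic cone $M_0$, whose link is the squashed $7$-sphere.

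The parallel $4$-form of a $\Spin(7)$ manifold calibrates the Cayley submanifolds of Harvey and Lawson \cite{HL82}. Fibrations by these submanifolds are expected to play the part that special Lagrangian fibrations play in mirror symmetry \cite{GYZ03}, but few examples are known. For the compact case, see the constructions of Englebert \cite{Eng24} and the non-existence theorem for smooth fibrations of Lin, Majewski and Rzemieniecki \cite{LMR26}.

In the non-compact case one can use symmetry. This was done by Lotay in flat space \cite{Lot07}, and by Kawai \cite{Kaw18}, Karigiannis--Lotay \cite{KL21} and Aslan--Trinca \cite{AT24} in $\mathrm{G}_2$ manifolds. In $M$, Cayley submanifolds ruled over minimal surfaces were found by Karigiannis--Min-Oo \cite{KM05} and deformed by Merkel \cite{Mer24}. The work closest to ours is that of Trinca \cite{Tri21}, who constructed the Cayley fibrations of $M$ and $M_0$ invariant under three subgroups of $\Sp(2)\times\Sp(1)$.

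The complement of the zero section in $M$ is $\HH^2\setminus\{0\}$. Up to conjugacy, the connected $3$-dimensional subgroups of $\Sp(2)\times\Sp(1)$ act on $v=(v_1,v_2)\in\HH^2$ as follows. Here $g\in\Sp(1)$, and $\rho:\Sp(1)\to\Sp(2)$ is the irreducible representation.
\begin{equation}\label{groups}
\begin{aligned}
&G_1:\ v\bar g, && G_2:\ gv, && G_3:\ (v_1,gv_2), && G_4:\ \rho(g)v,\\
&G_5:\ gv\bar g,\quad && G_6:\ (e^{it_1}v_1,e^{it_2}v_2)e^{-it_3},\quad && G_7:\ (gv_1\bar g,v_2\bar g),\quad && G_8:\ \rho(g)v\bar g.
\end{aligned}
\end{equation}
The groups treated in \cite{Tri21} are $G_1,G_2,G_3$. The irreducible action $G_4$ is set aside there because its equations appeared intractable. The torus $G_6$ and the diagonal groups $G_5,G_7,G_8$ are not considered.

\subsection*{Summary of results and organization of the paper}
We determine the invariant Cayley fibration for each of $G_4,\dots,G_8$. We find the topology, the singularities and the asymptotic cones of every fibre, and the points where fibres meet. For $c>0$ the fibres are as follows, where $\OO(-k)$ is the total space of $\OO_{\C\PP^1}(-k)$.
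\[
\begin{array}{|c|l|l|c|}
\hline
 & \text{Generic fibres} & \text{Other fibres} & \text{Theorem}\\ \hline
G_4 & S^3\times\R & S^4,\ \text{immersed }\OO(-1)\text{ and }\OO(-3) & \ref{thm4}\\
G_5 & T^*S^2 & \C^2/\pm1 & \ref{thm5}\\
G_6 & T^3\times\R & T^3\times\R\text{ with one torus collapsed} & \ref{thm6}\\
G_7 & S^3\times\R,\ \OO(-1) & S^4,\ \text{smooth and conically singular }\R^4 & \ref{thm7}\\
G_8 & \R\PP^3\times\R & S^4,\ (S^3/\Z_4)\times\R,\ \OO(-k),\ \OO(-k)/\Z_2\ (k=2,4) & \ref{thm8}\\ \hline
\end{array}
\]
For $G_5$ and $G_6$ we integrate the equations, and the fibres are the level sets of explicit smooth maps $M\to\R^4$. For $G_4,G_7,G_8$, as for $G_2,G_3$ in \cite{Tri21}, some point lies on infinitely many fibres. Hence \emph{exactly three of the eight fibrations of $M$ have disjoint fibres}: the bundle projection, which belongs to $G_1$, and the two new maps.

Section \ref{sec2} recalls that invariant Cayleys are swept out by the gradient lines of a multi-moment map. In Section \ref{sec3} we compute this map for all the groups at once, and we show that its critical points, including those at infinity, control both ends of every fibre. Sections \ref{sec4}--\ref{sec8} treat the five groups, for $c>0$ and for $c=0$. In Section \ref{sec9} we find the one further family of Cayleys of cohomogeneity one in $M$, which completes their classification (Theorem \ref{thm9}).

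For $G_4,G_7,G_8$ our description is qualitative, as is that of \cite{Tri21} for $G_3$. Trinca asked whether the ODE for $G_3$ can be integrated in closed form. Appendix \ref{app} shows that, in the Liouvillian sense, it cannot.

\section{Preliminaries}\label{sec2}

\subsection{Cayley submanifolds and Cayley fibrations}
Let $(M,\Phi)$ be a $\Spin(7)$ manifold. An oriented $4$-dimensional submanifold is \emph{Cayley} if $\Phi$ restricts to its volume form. If $u_1,u_2,u_3$ are independent tangent vectors, the vector dual to $\Phi(\cdot,u_1,u_2,u_3)$ is orthogonal to them and has length $|u_1\wedge u_2\wedge u_3|$. The four vectors span the unique Cayley plane containing $u_1,u_2,u_3$ \cite[IV.1]{HL82}. A Cayley submanifold of class $C^1$ is minimal, hence real analytic \cite{Mor66}.

As in \cite{KL21,Tri21}, a \emph{Cayley fibration} is a $4$-parameter family of possibly singular Cayleys which covers $M$, has smooth generic member, and is a smooth fibration on a dense open set. Fibres may meet outside that set.

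\subsection{Invariant Cayleys as gradient lines}
Let a compact connected $3$-dimensional group $G$ act on $(M,\Phi)$, with generating vector fields $X_1,X_2,X_3$. Let $S$ be the union of the orbits of dimension less than $3$. A \emph{multi-moment map} \cite{Mad11,MS13} is an invariant function $\nu$ such that $d\nu$ is a non-zero constant multiple of $\Phi(\cdot,X_1,X_2,X_3)$. By a \emph{trajectory} we mean a non-constant maximal gradient line $\gamma$ of $\nu$, up to increasing reparametrization. We call $G\gamma$ a \emph{leaf}. The next statement is the evolution equation of \cite{Lot07}, written in terms of $\nu$.

\begin{proposition}\label{leaves}
The critical set of $\nu$ is $S$. The leaves are Cayley submanifolds which foliate $M\setminus S$, and every connected invariant Cayley in $M\setminus S$ is open in a leaf. The leaf $G\gamma$ is diffeomorphic to $\R\times G/\Gamma$, where $\Gamma$ is the stabilizer of any point of $\gamma$. The volume of $G\gamma([t_0,t_1])$ is a constant multiple of $\nu(\gamma(t_1))-\nu(\gamma(t_0))$.
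\end{proposition}

\begin{proof}
The length of $\grad\nu$ is proportional to $|X_1\wedge X_2\wedge X_3|$. Off $S$, the only Cayley plane containing the tangent space of the orbit is spanned by the $X_a$ and $\grad\nu$. The gradient flow commutes with $G$, so $\Gamma$ is constant along $\gamma$. It increases $\nu$, so $\gamma$ meets each orbit at most once. Integrating $\Phi$ gives the volume.
\end{proof}

An invariant Cayley fibration is therefore unique away from $S$, and to describe it is to describe the closures of the leaves.

\subsection{Two-dimensional orbits}

\begin{lemma}\label{twodim}
Let $p$ have a $2$-dimensional orbit and stabilizer $H$, with identity component the circle $H^0$.
\begin{enumerate}
\item Near $p$, $S$ is a non-degenerate critical manifold of $\nu$. The normal space of the orbit is $\C^3$, on which $H^0$ acts with weights $k_1,k_2,k_3$, and the Hessian of $\nu$ is a non-zero multiple of $\sum k_j|z_j|^2$.
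\item Let $W$ be the stable or unstable manifold of $p$. Suppose that the weights on $T_pW$ are all equal, or that they are $k,2k$. If $\gamma\subset W$ is a trajectory, then $\Delta=H^0\gamma\cup\{p\}$ is a $C^1$ disc. Let $H_\Delta\subset H$ be its stabilizer. Then $G\gamma\cup Gp$ is a smooth immersed copy of $G\times_{H_\Delta}\Delta$, and it is embedded if and only if $H_\Delta=H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the basis so that $X_1(p)=0$. On the normal space, $\Phi(X_2,X_3,\cdot,\cdot)$ is a non-zero multiple of the K\"ahler form of an $H^0$-invariant orthogonal complex structure. Differentiating $\Phi(\cdot,X_1,X_2,X_3)$ at $p$ gives the Hessian. By the slice theorem its kernel is $T_pS$.

By the equivariant Poincar\'e--Dulac theorem, there are coordinates on $W$ in which $H^0$ acts linearly and the flow, up to a constant factor, is $\dot z=z$ in the first case and $\dot z_1=z_1$, $\dot z_2=2z_2+bz_1^2$ in the second. So $\Delta$ is a complex line or a graph $z_2=(C+b\log|z_1|)z_1^2$. Thus $G\times_{H_\Delta}\Delta\to M$ is a Cayley immersion of class $C^1$, and its sheets are smooth. There are $|H/H_\Delta|$ sheets through $p$.
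\end{proof}

Suppose that $G=\Sp(1)$ and that $H^0=\{e^{it}\}$ has weight $\pm k$ on $T_p\Delta$. If $H_\Delta=H^0$, then $G\times_{H_\Delta}\Delta\cong\OO(-k)$. Otherwise it is a plane bundle over $\R\PP^2$, which we denote by $\OO(-k)/\Z_2$. From now on we list weights without their signs.

\section{The Bryant--Salamon $\Spin(7)$ manifold}\label{sec3}

\subsection{The $\Spin(7)$-structures}
We regard $\HH^2$ as a right $\HH$-module, and $M$ as the tautological bundle $\{(\ell,v):\ell\in\HH\PP^1,\ v\in\ell\}$ over $\HH\PP^1=S^4$. Put $x=|v|^2$, so that $M_0=\{x>0\}$. On $M_0$ set
\[
\hat v=v/|v|,\qquad \eta=\hat v^*d\hat v,\qquad \chi=d\hat v-\hat v\eta,\qquad F=\chi^*\wedge\chi=d\eta+\eta\wedge\eta .
\]
The forms $\eta$ and $F$ take values in $\Im\HH=\R^3$, with basis $(e_1,e_2,e_3)=(i,j,k)$. The unit round metric of $S^4$ is $4|\chi|^2$. With sums over cyclic permutations of $(1,2,3)$, the Bryant--Salamon structure is
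\begin{align*}
g_c&=4(c+x)^{-2/5}\big((d|v|)^2+x|\eta|^2\big)+20(c+x)^{3/5}|\chi|^2,\\
\Phi_c&=-8x(c+x)^{-4/5}dx\wedge\eta_{123}-\tfrac{50}{3}(c+x)^{6/5}\sum F_i^2-20(c+x)^{1/5}\sum(dx\wedge\eta_i+2x\eta_{jk})\wedge F_i .
\end{align*}
These are the formulas of \cite[Section 3]{Tri21} with $r^2=x$, $\xi_0=dr$, $\xi_i=-r\eta_i$ and $\Omega_i=2F_i$. From $d\eta_i=F_i-2\eta_{jk}$ we get $d\eta_{123}=\sum\eta_{jk}\wedge F_i$ and $d\sum\eta_i\wedge F_i=\sum F_i^2+2\sum\eta_{jk}\wedge F_i$. Hence
\begin{equation}\label{Psi}
\Phi_c=-\tfrac{20}{3}\,d\Psi,\qquad \Psi=(c+x)^{1/5}\Big((x-5c)\,\eta_{123}+\tfrac52(c+x)\sum\eta_i\wedge F_i\Big).
\end{equation}

\subsection{The automorphism group}
The group $K=\Sp(2)\times\Sp(1)$ acts by $(A,q)v=Av\bar q$ and preserves $\Psi$. For $c>0$ it covers the identity component of the automorphism group. Indeed, that component preserves the zero section, which is a rigid Cayley \cite[Section 6]{McL98}. An automorphism fixing the zero section pointwise is determined by its differential at one point, and the pointwise stabilizer of a Cayley plane in $\Spin(7)$ is $\Sp(1)$.

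A connected $3$-dimensional subgroup of $K$ is a maximal torus or the image of a homomorphism $\Sp(1)\to K$. Up to conjugacy there are four homomorphisms $\Sp(1)\to\Sp(2)$ and two homomorphisms $\Sp(1)\to\Sp(1)$, counting the trivial ones. This gives the list \eqref{groups}.

\subsection{The multi-moment maps}
Write $X_a(v)=A_av-v\tau_a$, with $A_a\in\mathfrak{sp}(2)$ and $\tau_a\in\Im\HH$, and put $\mu_a=\hat v^*A_a\hat v$. Then $\chi(X_a)=A_a\hat v-\hat v\mu_a$, so
\begin{equation}\label{etaF}
\eta(X_a)=\mu_a-\tau_a,\qquad F(X_a,X_b)=2\mu_a\times\mu_b-\hat v^*[A_a,A_b]\hat v .
\end{equation}
Since $\Psi$ is invariant and $G$ is unimodular, Cartan's formula gives $d(\Psi(X_1,X_2,X_3))=d\Psi(\cdot,X_1,X_2,X_3)$. Thus
\[
\nu=-\Psi(X_1,X_2,X_3)=:(c+x)^{1/5}P
\]
is a multi-moment map. For $c>0$ it extends analytically to $M$, because $d\nu$ does.

When $G=\Sp(1)$ we let $X_a$ correspond to $e_a$. Let $\mu$ and $\tau$ be the $3\times3$ matrices with columns $\mu_a$ and $\tau_a$, so that $\tau=0$ or $\tau=I$. Let $\cof\mu$ be the cofactor matrix, with columns $\mu_2\times\mu_3$, $\mu_3\times\mu_1$, $\mu_1\times\mu_2$. By \eqref{Psi} and \eqref{etaF},
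\[
P=(x-5c)\det(\tau-\mu)+5(c+x)\langle\mu-\tau,\mu-\cof\mu\rangle .
\]
Expanding, we obtain
\begin{align}
P&=5(c+x)|\mu|^2-(16x+10c)\det\mu &&(\tau=0),\label{P0}\\
P&=5(c+x)|\mu|^2-(16x+10c)\det\mu+x-5c+6x\tr(\cof\mu-\mu) &&(\tau=I).\label{P1}
\end{align}
In terms of $T=I-\mu$ and its symmetric part $T^s$, \eqref{P1} reads
\begin{equation}\label{PT}
P=(16x+10c)\det T+5(c+x)\big(2|T^s|^2-(\tr T)^2\big).
\end{equation}

Let $\nabla$ be the Euclidean gradient on $\HH^2$. Up to a conformal factor, $g_c$ is the Euclidean metric on $v\HH$ and $5(c+x)/x$ times the Euclidean metric on $(v\HH)^\perp$. The projection onto $v\HH$ is $vv^*/x$. Hence $V=20(c+x)^{2/5}\grad\nu$ is given by
\begin{equation}\label{V}
V=x\nabla P+\frac{4x+5c}{x}\,v\,(v^*\nabla P)+2Pv .
\end{equation}
Along $V$, for any function $h$ on $S^4$,
\begin{equation}\label{xdot}
\dot x=10(c+x)\langle v,\nabla P\rangle+4xP,\qquad \dot h=x\langle\nabla h,\nabla P\rangle .
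\end{equation}

\subsection{The ends of the leaves}
We have $P=xf(\hat v)+cf_1(\hat v)$ for polynomial functions $f,f_1$ on $S^7$. We add a copy of $S^7$ at infinity, using the coordinate $z=1/x$. The field $V/x$ extends smoothly to $z=0$, and has the form
\begin{equation}\label{infty}
\dot z=-24z\,(f+O(z)),\qquad \dot{\hat v}=\grad f+O(z),
\end{equation}
where the gradient refers to a multiple of the squashed metric.

There is a similar picture at a fixed point $p$ of $G$. In polar normal coordinates $(z,\hat y)$ we have $\nu-\nu(p)=z^4f_p(\hat y)+O(z^5)$, where $z^4f_p$ is the multi-moment map of the flat space $T_pM$. The field $z^{-2}\grad\nu$ extends smoothly to $z=0$, and has the form
\begin{equation}\label{fixed}
\dot z=4z\,(f_p+O(z)),\qquad \dot{\hat y}=\grad f_p+O(z).
\end{equation}

\begin{proposition}\label{limits}
Let $c>0$. In forward time a trajectory either converges to a point of $S$, or goes to infinity and approaches the critical set of $f$ at a positive critical value. If it converges to a fixed point $p$, then $\hat y$ approaches the critical set of $f_p$ at a negative critical value. In backward time the same holds with the signs reversed.
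\end{proposition}

\begin{proof}
A bounded half-trajectory of an analytic gradient field converges \cite{Loj84}. Suppose that $\gamma$ is unbounded in forward time, and that $X=x(\gamma(t))$ is large. The compact minimal submanifold $G\gamma([0,t])$ contains a point with $x=X/2$. For a small fixed $\delta$, the ball of radius $\delta X^{3/10}$ about this point misses its boundary. As $M$ is asymptotically conical, these balls have uniformly bounded geometry after rescaling. The monotonicity formula and Proposition \ref{leaves} give
\[
\nu(\gamma(t))-\nu(\gamma(0))\geq\delta'X^{6/5},\qquad\delta'>0 .
\]
So the increasing function $\nu$ tends to infinity. Hence $x\to\infty$, and $\liminf f>0$.

By \eqref{infty}, $\dot f=|\grad f|^2+o(1)$. At late times $f$ therefore increases at a definite rate whenever it lies in a given compact interval of regular values. There are finitely many critical values, so $f$ converges to one of them. The limit set lies in a level set of $f$ and is invariant under $\grad f$, so it consists of critical points.

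At a fixed point, use a ball of radius $z(t)/4$ centred at a later point of $\gamma$ at distance $z(t)/2$ from $p$. This gives $\nu(p)-\nu(\gamma(t))\geq\delta'z(t)^4$, and the rest is the same. For backward time replace $\nu$ by $-\nu$.
\end{proof}

We say that a leaf \emph{starts} and \emph{ends} at the sets that it approaches in backward and in forward time.

Every critical manifold $L$ of $f$ or $f_p$ with non-zero value that we meet will be non-degenerate. It is then a normally hyperbolic manifold of zeros of \eqref{infty} or \eqref{fixed}. By the stable manifold theorem \cite{HPS77}, a trajectory approaching $L$ converges exponentially to a point of $L$. Moreover, the trajectories with a given limit form a submanifold tangent to the stable (or unstable) space at that point. We will use three consequences.
\begin{itemize}
\item[(A)] The leaf is asymptotically conical, respectively conically singular. Its model is the cone over the limit orbit $G/\Gamma'$, with multiplicity $|\Gamma'/\Gamma|$. If the model at $p$ is a plane of multiplicity one, the closure of the leaf is $C^1$ at $p$, hence smooth.
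\item[(B)] If $L$ is a local maximum of $|f|$, the leaves asymptotic to $L$ fill an open set. This set is equivariantly diffeomorphic to $\R\times NL$, where $NL$ is the normal bundle of $L$ in $S^7$ and $\R$ is the flow direction. Indeed, $L$ is a sink or a source. For $C$ large, a small level set of $\operatorname{dist}(\hat v,L)^2+Cz^2$ is a cross-section, and it is a bundle of hemispheres over $L$.
\item[(C)] If $L$ is a local maximum of $|f_p|$, exactly one trajectory in $M$ converges to each point of $L$. Indeed, the eigenvalue in the $z$-direction and the other non-zero eigenvalues have opposite signs.
\end{itemize}

\begin{remark}\label{cone}
If $c=0$, the error terms in \eqref{infty} vanish. So $\hat v$ follows a gradient line of $f$, with limit values $f_-\leq f_+$. A leaf ends at infinity if $f_+>0$ and at the vertex if $f_+<0$. If $f_+=0$, then $x$ decreases, and the volume bound at the vertex, proved as at a fixed point, shows that its limit is positive. In that case the leaf ends on $S$. The same holds for the start, with $-f_-$ in place of $f_+$.
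\end{remark}

\begin{remark}
The critical orbits of $f$ with $f\neq0$ are homogeneous associatives in the squashed sphere. These were studied by Kawai \cite{Kaw15}, and for $G_4$ and $G_6$ we recover his examples. We compute all links directly, since several of those for the diagonal groups do not appear in his list.
\end{remark}

\section{The Cayley fibration invariant under the irreducible action}\label{sec4}

\subsection{The action}
Put $\phi_a=2\pi(a-1)/3$ and
\[
A_a=e_aB_a,\qquad B_a=-I-2\begin{pmatrix}\cos\phi_a&-\sin\phi_a\\-\sin\phi_a&-\cos\phi_a\end{pmatrix}.
\]
Then $B_1B_2+B_2B_1=2B_3$, so $[A_1,A_2]=2A_3$, and cyclically. The eigenvalues of $B_a$ are $-3$ and $1$. Hence the $A_a$ generate the irreducible representation $\rho$, and $\rho(e_a)=\exp(\pi A_a/2)=e_aI$. Let $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$ and
\[
s(\theta)=\big(\cos\tfrac\theta2,\sin\tfrac\theta2\big),\qquad \theta_a=\theta+\phi_a,\qquad \lambda_a=2\cos\theta_a .
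\]
The action on $S^4$ is the usual action of $\SO(3)$ on unit traceless symmetric matrices. The fixed set of $Q_8$ is the unit speed great circle $[s(\theta)]$, which meets all orbits orthogonally. The orbit space is $0\leq\theta\leq\pi/3$, and the principal stabilizer is $Q_8$. The singular orbits are two Veronese surfaces $\R\PP^2$: the orbit $V_0$ through $\theta=0,2\pi/3$, and the orbit $V_1$ through $\theta=\pi/3,\pi$. The stabilizer of $[s(0)]$ and of $[s(\pi)]$ is generated by the circle $e^{it}$ and by $j$. The circle has weight $4$ on the normal plane of the orbit in $S^4$.

At $\hat v=s(\theta)q$, with $q\in\Sp(1)$, we have
\begin{equation}\label{mu}
\mu_a=b_a\,\bar qe_aq,\qquad b_a=-1-\lambda_a,\qquad |\mu|^2=9,\qquad D:=\det\mu=2-2\cos3\theta .
\end{equation}
So $D$ is an invariant function on $S^4$, with non-degenerate minimum $0$ along $V_0$, non-degenerate maximum $4$ along $V_1$, and no other critical points.

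\subsection{The Cayley condition}
For $G_4$, formula \eqref{P0} gives
\[
P=45(c+x)-(16x+10c)D,\qquad f=45-16D .
\]
The curves $\theta\mapsto s(\theta)q$ are horizontal, so $q$ is constant along trajectories. By \eqref{xdot}, $\dot\theta=4\partial_\theta P$. After division by $24$ the Cayley condition becomes
\begin{equation}\label{ode4}
\dot x=x\big(45(c+x)-(16x+15c)D\big),\qquad \dot\theta=-2(8x+5c)\sin3\theta .
\end{equation}

\subsection*{The main theorems}

\begin{theorem}[Generic case]\label{thm4}
Let $c>0$. The fibres of the $G_4$-invariant Cayley fibration of $M$ are the following.
\begin{enumerate}
\item Embedded copies of $S^3\times\R$, which fibre the dense open set $\{x>0,\ 0<D<4\}$ over $(\HH\setminus\{0\})/Q_8$. One end is asymptotic to a cone over $S^3$. The other is asymptotic, with multiplicity three, to a cone over $S^3/\Z_3$.
\item An $\R\PP^2$-family of immersed copies of $\OO(-3)$, each with two sheets through $V_0$.
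\item An $\R\PP^2$-family of immersed copies of $\OO(-1)$, each with two sheets through $V_1$.
\item The zero section.
\end{enumerate}
Distinct fibres meet only along $V_0\cup V_1$.
\end{theorem}

\begin{proof}
The circle acts on the fibres over $[s(0)]$ and $[s(\pi)]$ by left multiplication by $e^{-3it}$ and $e^{it}$. Hence $S=V_0\cup V_1$. By \eqref{ode4}, the trajectories in these two fibres are rays. The closure of the leaf through $s(0)q$ meets the fibre in the planes $s(0)\C q$ and $s(0)j\C q$. Such pairs of planes form an $\R\PP^2$. This gives (2), and (3) follows in the same way.

Let $x>0$ and $0<\theta<\pi/3$. Here the action is free, and $\theta$ decreases. Since $\dot x>0$ near $V_0$ and $\dot x<0$ near $V_1$, a trajectory cannot converge to $S$ in either direction. By Proposition \ref{limits} it starts at infinity with $D\to4$ and ends at infinity with $D\to0$. So it crosses $\theta=\pi/6$ exactly once, and the leaves correspond to the $Q_8$-orbits in that fibre. The ends are given by (A).
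\end{proof}

The fibres (2) and (3) are ruled over minimal surfaces, as in \cite{KM05}.

\begin{theorem}[Conical case]
The $G_4$-invariant Cayley fibration of $M_0$ consists of two $\R\PP^2$-families of cones, with links $S^3/\Z_3$ and $S^3$, and of the copies of $S^3\times\R$ swept out by the curves on which $q$ and $x^{96}D^{45}(4-D)^{19}>0$ are constant.
\end{theorem}

\begin{proof}
For $c=0$, \eqref{ode4} reads $\dot x=x^2(45-16D)$ and $\dot D=-24xD(4-D)$.
\end{proof}

\section{The Cayley fibration invariant under conjugation}\label{sec5}

\subsection{First integrals}
Put $\varphi(x)=x(6x+5c)^{-1/3}$. For $x>0$,
\begin{equation}\label{phi}
\frac{x\varphi'}{\varphi}=\frac{4x+5c}{6x+5c}\in(0,1).
\end{equation}
The next lemma will serve for both $G_5$ and $G_6$.

\begin{lemma}\label{integrals}
Suppose that $P$ is a constant multiple of $W/x$, where $W$ is a homogeneous quartic. Then $V$ is the same multiple of
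\[
\nabla W+\frac{4x+5c}{x^2}\,v\omega,\qquad \omega=2W+\Im(v^*\nabla W).
\]
Let $h$ be homogeneous of degree $2m$ and invariant under right multiplication by $\Sp(1)$. If $\langle\nabla h,\nabla W\rangle=0$, then $h/\varphi(x)^m$ is constant along trajectories.
\end{lemma}

\begin{proof}
The formula follows from \eqref{V} and $\Re(v^*\nabla W)=4W$. It gives $\dot x=4W(6x+5c)/x$ and $\dot h=4mW(4x+5c)h/x^2$. Now use \eqref{phi}.
\end{proof}

\subsection{The Cayley condition}
Write $v_k=a_k+u_k$, with $a_k\in\R$ and $u_k\in\Im\HH$. Put
\[
\zeta=v_1+\sqrt{-1}\,v_2=(\zeta_0,\zeta')\in\HH\otimes_\R\C=\C\oplus\C^3 .
\]
The group $G_5$ acts through $\SO(3)$ on $\zeta'$. The quotient $\zeta\cdot\zeta/x$, where
\[
\zeta\cdot\zeta=|v_1|^2-|v_2|^2+2\sqrt{-1}\,\langle v_1,v_2\rangle,
\]
is the projection of $S^4\subset\C\oplus\R^3$ to $\C$. Therefore
\begin{equation}\label{pi5}
\pi=\Big(\zeta_0,\ (6x+5c)^{1/3}\,\frac{\zeta\cdot\zeta}{x}\Big)
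\end{equation}
is a smooth invariant map $M\to\C^2$ when $c>0$.

\begin{lemma}
For $G_5$ we have $P=48|u_1\times u_2|^2/x$, and $\pi$ is constant on the leaves.
\end{lemma}

\begin{proof}
The group $\SO(2)\subset\Sp(2)$ commutes with $G_5$ and rotates the components of $\pi$. Using $G_5\times\SO(2)$ we may assume $u_1=p_1i$ and $u_2=p_2j$, with $p_1,p_2$ real. Then, for $e\in\Im\HH$,
\[
\tfrac x2\,Te=\diag(p_2^2,\,p_1^2,\,p_1^2+p_2^2)\,e+(a_1u_1+a_2u_2)\times e .
\]
Put $W=|u_1\times u_2|^2=p_1^2p_2^2$. We find $\det T=8W/x^2$ and $2|T^s|^2-(\tr T)^2=-16W/x^2$, so \eqref{PT} gives $P$. Next,
\[
\nabla W=2p_1p_2\,(p_2i,\ p_1j),\qquad \omega=2p_1p_2\,(p_1p_2+a_1p_2i+a_2p_1j).
\]
The entries of both $\nabla W$ and $v\omega$ are imaginary, so $a_1$ and $a_2$ are constant. The derivatives of $|v_1|^2-|v_2|^2$ and $\langle v_1,v_2\rangle$ along $\nabla W$ vanish, so Lemma \ref{integrals} applies to them.
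\end{proof}

\subsection*{The main theorem}
The fixed set of $G_5$ is the real tautological bundle $\mathcal M$ over $\R\PP^1$, an open M\"obius band.

\begin{theorem}\label{thm5}
Let $c>0$. The map $\pi:M\to\C^2$ of \eqref{pi5} is onto, and its level sets form the $G_5$-invariant Cayley fibration. The critical set of $\pi$ is $\mathcal M$, which is mapped bijectively onto
\[
\pi(\mathcal M)=\big\{\big(re^{\sqrt{-1}\psi},\ (6r^2+5c)^{1/3}e^{2\sqrt{-1}\psi}\big):r,\psi\in\R\big\}.
\]
The fibres over $\C^2\setminus\pi(\mathcal M)$ are diffeomorphic to $T^*S^2$. A fibre over $\pi(\mathcal M)$ is homeomorphic to $\C^2/\pm1$, and has one conical singularity, modelled on $\{z_1^2+z_2^2+z_3^2=0\}\subset\C^3$. All fibres are asymptotic to the same cone over $\R\PP^3$.

For $c=0$ the same holds over $\C^2\setminus\{0\}$, and the fibre over $0$ is that cone.
\end{theorem}

\begin{proof}
Fix $(A,B)\in\C^2$. For a given $x>0$, the equation $\pi=(A,B)$ reads
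\[
\zeta_0=A,\qquad \zeta'\cdot\zeta'=B\varphi(x)-A^2,\qquad |\zeta'|^2=x-|A|^2 .
\]
This prescribes the Gram matrix of $u_1,u_2$. Put $E(x)=x-|A|^2-|B\varphi(x)-A^2|$. There is no solution if $E<0$, one orbit in $S$ if $E=0$, and one free $\SO(3)$-orbit if $E>0$.

The inequality $E\geq0$ implies $|B|\varphi(x)/x\leq1$, which defines a half-line. On it $|B|\varphi'<1$ by \eqref{phi}, so $E$ increases strictly, and $E\to\infty$. Hence either $E$ has a single zero $x_0>0$, or $E>0$ for all $x>0$. The second case occurs exactly when $A=0$ and $|B|\leq(5c)^{1/3}$. For $c>0$ this is also exactly when the level set meets the zero section, and it then does so in one orbit, which lies in $S$. So each level set is the closure of one leaf, obtained by adding one orbit in $S$. For $c=0$ the only exception is $A=B=0$.

That orbit is a sphere or a point of $\mathcal M$. In the first case the weights are $0,0,2$, and Lemma \ref{twodim} gives $\OO(-2)\cong T^*S^2$. At $p\in\mathcal M$ the group $\SO(3)$ fixes a plane, so it lies in $\SU(3)\subset\Spin(7)$ and acts in the standard way on $T_pM=\C\oplus\C^3$. The invariant quartic $z^4f_p$ vanishes on the singular orbits, so it is a multiple of the Gram determinant $|\Re z'\times\Im z'|^2$, where $z'\in\C^3$. Its only critical orbit on $S^7$ with non-zero value is non-degenerate, and it is the link of the quadric cone. The function $f$ has the same form. Now apply (A).

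It remains to find the critical set. Let $x>0$ and $\zeta'\neq0$, and vary $\zeta'$ in the direction $b\bar\zeta'$, with $b\in\C$. Then $d(\zeta\cdot\zeta)=2b|\zeta'|^2$ and $|dx|\leq2|b||\zeta'|^2$. As $|B|\varphi'<1$, the map $b\mapsto\varphi\,dB=d(\zeta\cdot\zeta)-B\varphi'dx$ is invertible. These variations fix $\zeta_0$, so $d\pi$ is onto. At a point of the zero section outside $\mathcal M$, $dB$ is onto on $TS^4$, where $d\zeta_0=0$. Moreover $d\zeta_0$ is onto on the fibre $\hat v\HH$, because $\hat v_1,\hat v_2$ are independent over $\R$. On $\mathcal M$ the invariant map $d\pi$ has rank at most $2$.
\end{proof}

This is the $\Spin(7)$ counterpart of the coassociative fibration of $\Lambda^2_-(T^*S^4)$ by copies of $T^*S^2$ in \cite{KL21}.

\section{The Cayley fibration invariant under the maximal torus}\label{sec6}

\subsection{The action}
Write $v_k=\alpha_k+\beta_kj$, with $\alpha_k,\beta_k\in\C$. In the coordinates $(z_1,\dots,z_4)=(\alpha_1,\bar\beta_1,\bar\alpha_2,\beta_2)$ the group $G_6$ acts as the diagonal torus of $\SU(4)$. So $S$ is the union of the zero section and the six complex coordinate $2$-planes.

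The vectors $m_k=\bar v_kiv_k\in\Im\HH$ identify $\HH^2/G_6$ with the space of pairs $(m_1,m_2)$ modulo rotations about the $i$-axis. We have $x=|m_1|+|m_2|$. On $S^4\subset\R\oplus\C^2$ we use the coordinates $y_0=(|v_1|^2-|v_2|^2)/x$ and $y_1+y_2j=2v_1\bar v_2/x$. Then $4\langle m_1,m_2\rangle=x^2(|y_1|^2-|y_2|^2)$. Therefore
\begin{equation}\label{pi6}
\pi=\Big(\langle m_1,i\rangle,\ \langle m_2,i\rangle,\ \frac{|m_1|-|m_2|}{\varphi(x)},\ \frac{4\langle m_1,m_2\rangle}{\varphi(x)^2}\Big)
\end{equation}
is a smooth invariant map $M\to\R^4$ when $c>0$.

\subsection{The Cayley condition}

\begin{lemma}
For $G_6$ we have $P=6W/x$, where $W=\langle i,m_1\times m_2\rangle=4\Im(z_1z_2z_3z_4)$, and $\pi$ is constant on the leaves.
\end{lemma}

\begin{proof}
Put $n=m_1\times m_2$. By \eqref{etaF}, $\eta$ takes the values $m_1/x$, $m_2/x$, $-i$ on the three generators. Also $F(X_1,X_2)=2n/x^2$ and $F(X_3,\cdot)=0$. So \eqref{Psi} gives $P$.

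The map $v_k\mapsto m_k$ is horizontally conformal with dilation $2|v_k|$. Along $\nabla W$ we therefore have $\dot m_1=4|m_1|\,m_2\times i$ and $\dot m_2=4|m_2|\,i\times m_1$. This preserves $|m_1|-|m_2|$ and $\langle m_1,m_2\rangle$, so Lemma \ref{integrals} deals with the last two components of $\pi$. It also preserves $\langle m_k,i\rangle$.

Along $v\xi$, for $\xi\in\Im\HH$, we have $\dot m_k=2m_k\times\xi$ and $\dot W=2\langle\xi,i\times n\rangle$. Hence $\omega=2W+2i\times n$. Along $v\omega$ we get
\[
\dot m_k=4Wm_k+4m_k\times(i\times n)=4Wm_k-4\langle m_k,i\rangle n,
\]
which is orthogonal to $i$. So the first two components are constant too.
\end{proof}

\subsection*{The main theorem}

\begin{theorem}\label{thm6}
Let $c>0$. The map $\pi:M\to\R^4$ of \eqref{pi6} is onto, and its level sets form the $G_6$-invariant Cayley fibration. The map $(\pi,\nu):M/G_6\to\R^5$ is a bijection. Over the complement of the $2$-dimensional set $\pi(S)$, the map $\pi$ is a smooth fibre bundle with fibre $T^3\times\R$. A fibre over $\pi(S)$ consists of two leaves and one orbit in $S$: it is $T^3\times\R$ with $T^3\times\{0\}$ collapsed onto that orbit. The two ends of every fibre are asymptotic to the cones over the tori $\{|z_k|=\frac12,\ z_1z_2z_3z_4=\pm\frac i{16}\}$.

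For $c=0$ the same holds over $\R^4\setminus\{0\}$, and the fibre over $0$ is the union of the two cones.
\end{theorem}

\begin{proof}
Fix a value $(a_1,a_2,b_1,b_2)$ of $\pi$. For $x>0$ put $n_1=\frac12(x+b_1\varphi)$, $n_2=\frac12(x-b_1\varphi)$ and
\[
N(x)=\begin{pmatrix}n_1^2&b_2\varphi^2/4\\ b_2\varphi^2/4&n_2^2\end{pmatrix},\qquad N^\perp(x)=N(x)-\begin{pmatrix}a_1^2&a_1a_2\\a_1a_2&a_2^2\end{pmatrix}.
\]
On the level set, $|m_k|=n_k$, and $N^\perp$ is the Gram matrix of the projections of $m_1,m_2$ to $i^\perp$. In particular $W^2=\det N^\perp$. Call $x$ admissible if $n_1,n_2\geq0$ and $N^\perp\geq0$. The level set has no point at other values of $x$. At an admissible $x$ it has two orbits if $N^\perp>0$, distinguished by the sign of $W$, and one orbit otherwise.

All large $x$ are admissible. Suppose that $x_1$ is admissible and $x>x_1$. Then $n_k(x)>0$, because $\varphi/x$ decreases. Moreover
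\[
(\varphi^{-2}N)'=\varphi^{-2}\Big(1-\frac{x\varphi'}{\varphi}\Big)\diag(n_1,n_2)>0 .
\]
As $\varphi$ increases and $N(x_1)\geq0$, it follows that $N^\perp(x)>N^\perp(x_1)$. So the admissible set is $(0,\infty)$, or it is $[x_0,\infty)$ with $\det N^\perp(x_0)=0$. The first case occurs exactly when $a_1=a_2=0$ and $b_1^2+|b_2|\leq(5c)^{2/3}$. For $c>0$ this is also exactly when the level set meets the zero section, and it then does so in one orbit. For $c=0$ it happens only over $0$.

Thus the level set consists of one orbit with $\nu=0$ and two half-lines of orbits, along which $\nu$ runs monotonically to $\pm\infty$. This proves the bijectivity and the description of the fibres. Where $W\neq0$, the formulas above show that $(x,\pi)$ are local coordinates on the orbit space. Every leaf contains such points, and $\pi$ is invariant under the flow. Hence $(\pi,\nu)$ is a local diffeomorphism on $(M\setminus S)/G_6$, which gives the bundle structure. Finally, the two tori are the only critical orbits of $f=6W$ with $f\neq0$, and they are non-degenerate.
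\end{proof}

In flat $\R^8$, the Cayleys invariant under a maximal torus are special Lagrangian \cite{Rom25}, and they form the fibration of \cite[III.3.A]{HL82}. Theorem \ref{thm6} is an analogue of that fibration with holonomy $\Spin(7)$.

\section{The Cayley fibration invariant under the diagonal action $G_7$}\label{sec7}

\subsection{The action and the Cayley condition}
Write $v_1=a+u$, with $a\in\R$ and $u\in\Im\HH$. Let $w=|v_2|^2/x$, which is a function on $S^4$. Let $\mathcal F=\{w=0\}$, a fibre of $M\to S^4$, and let $o$ be the point $\{w=1,\ x=0\}$. Then $S=\mathcal F\cup\{o\}$, and the action is free elsewhere. The fixed points are $o$ and the line $\mathcal F\cap\{u=0\}$. The other orbits in $\mathcal F$ are spheres.

The matrix $\mu$ is $1-w$ times a rotation of trace $3-4|u|^2/|v_1|^2$. So \eqref{P1} gives
\begin{equation}\label{P7}
P=24|u|^2w+(16x+10c)w^3-15(c+x)w^2 .
\end{equation}
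We insert this in \eqref{V}, using $x\nabla w=2((0,v_2)-wv)$, $v^*\nabla w=0$ and $v^*(u,0)=\bar v_1u$. The first component of the result is
\begin{equation}\label{ode7}
\dot a=-24\kappa w^2a,\qquad \dot u=24\kappa w(2-w)u,\qquad \kappa=5(c+x)-(4x+5c)w .
\end{equation}
Since $\kappa>0$ for $x>0$, $|a|$ is non-increasing and $|u|$ is non-decreasing.

\subsection{The critical sets}

\begin{lemma}\label{crit7}
The critical manifolds of $f$ with $f\neq0$ are non-degenerate. They are:
\begin{itemize}
\item the two orbits $L_\pm=\{u=0,\ a=\pm\sqrt{3/8}\}$, which are local minima with $f<0$;
\item the orbit $L_0=\{w=1\}$, near which $f=1-18a^2+6|u|^2+\cdots$;
\item $L_*=\{a=0,\ w=(13-\sqrt{41})/16\}\cong S^2\times S^3$, which is a local maximum with $f>0$.
\end{itemize}
\end{lemma}

\begin{proof}
On $S^7$ we have $f=24|u|^2w+16w^3-15w^2$ and $a^2+|u|^2=1-w$. This gives the expansion at $L_0$. For fixed $w\in(0,1)$, $f$ is critical only at $u=0$, a non-degenerate minimum, and at $a=0$, a non-degenerate maximum. There $f$ equals $16w^3-15w^2$ and $16w^3-39w^2+24w$, respectively. Each cubic has one critical point in $(0,1)$, as stated.
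\end{proof}

\begin{lemma}\label{start7}
Let $c>0$. The leaves which start on $S$ are as follows.
\begin{enumerate}
\item An $S^2$-family starts at each spherical orbit, and closes up smoothly as $\OO(-1)$. No leaf ends at such an orbit.
\item An $S^2$-family starts at each fixed point in $\mathcal F$, with tangent cone the Lawson--Osserman cone \cite{LO77}.
\item An $S^3$-family starts at $o$, and closes up smoothly there. All but two of its members have $u\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a spherical orbit, the Hessian of \eqref{P7} is positive on the normal space of $\mathcal F$, where the weights are $1,1$. So (1) follows from Lemma \ref{twodim}.

At a fixed point $p\in\mathcal F$, the coordinates $v_1$ and $Y=\sqrt{5(c+x(p))}\,v_2v_1^{-1}$ are orthonormal up to a common factor. By \eqref{P7}, $f_p$ is a positive multiple of $|Y|^2(8|u|^2-|Y|^2)$. Its only critical set with positive value is the non-degenerate maximum $|Y|^2=4/9$, $|u|^2=5/9$. The cones over the orbits in this set are the graphs $u=\frac{\sqrt5}{2}\bar Y\epsilon Y/|Y|$, with $\epsilon\in S^2$. Now (2) follows from (A) and (C).

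At $o$ we use $v_2$ and $Y=\sqrt{5c}\,v_1v_2^{-1}$. Expanding $\nu$ shows that $f_o$ is a positive multiple of
\[
(|Y|^2+|v_2|^2)^2-8(\Re Yv_2)^2 .
\]
Its only critical set with positive value is the non-degenerate maximum $\{\Re Yv_2=0\}\cong S^3\times S^3$. The action $(Y,v_2)\mapsto(gY,v_2\bar g)$ is free there, and each orbit is the unit sphere of a $4$-plane. So (A) and (C) give a smooth $S^3$-family. By \eqref{ode7} these leaves have $a=0$. If also $u=0$, the leaf is open in the zero section or in the fibre through $o$.
\end{proof}

\subsection*{The main theorems}
In $\{u=0\}$ the orbits of $G_7$ and $G_3$ coincide. So the leaves in this set are among those of \cite[Section 6]{Tri21}, and their closures are smooth copies of $S^4$, $\R^4$ or $S^3\times\R$. The other leaves fill the dense open set $M'=\{u\neq0,\ v_2\neq0\}$.

\begin{theorem}[Generic case]\label{thm7}
Let $c>0$. The $G_7$-invariant Cayley fibration restricts on $M'$ to a smooth fibre bundle over $S^2\times\R^2$. Every leaf in $M'$ ends at $L_*$. Its closure is one of the following, and each type occurs.
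\begin{enumerate}
\item[(a)] A smooth $S^3\times\R$, with other end at $L_+$ or $L_-$ (four parameters).
\item[(b)] A smooth $\OO(-1)$, meeting $\mathcal F$ in a sphere (four parameters).
\item[(c)] An $\R^4$ with one Lawson--Osserman singularity, at a fixed point in $\mathcal F$ (three parameters).
\item[(d)] A smooth $\R^4$ through $o$ (three parameters).
\end{enumerate}
Distinct fibres meet exactly along $\mathcal F\cup\{o\}$.
\end{theorem}

\begin{proof}
A trajectory in $M'$ does not end at a fixed point, because $|u|$ is positive and non-decreasing. It does not end at a spherical orbit, by Lemma \ref{start7}. The stable manifold of $L_0$ has dimension $5$, with directions $TL_0$, $a$ and $z$. The invariant submanifold $\{u=0\}$ also has dimension $5$, and $L_0$ is a sink in it. So the stable manifold lies in $\{u=0\}$.

By Proposition \ref{limits}, $M'$ is therefore the union of the leaves which end at $L_*$. By (B) its leaf space is $NL_*/G_7\cong S^2\times\R^2$. A leaf starts at $L_\pm$ or on $S$. The first case occurs on an open set by (B), and Lemma \ref{start7} describes the second.
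\end{proof}

\begin{theorem}[Conical case]
For $c=0$, every leaf in $M'$ ends at $L_*$, and the leaf space is again $S^2\times\R^2$. The leaves are those of types (a), (b), (c), the cones over the orbits in $L_*$, and a three-parameter family asymptotic at the vertex to the cone over $L_0$.
\end{theorem}

\begin{proof}
No leaf in $M'$ ends at the vertex, by \eqref{ode7}. So the previous proof applies, with Remark \ref{cone} in place of Proposition \ref{limits}. A leaf starts at the vertex exactly when $\hat v$ lies in $L_*$ or in the unstable manifold of $L_0$.
\end{proof}

\section{The Cayley fibration invariant under the diagonal irreducible action}\label{sec8}

The group $G_8$ acts through $\SO(3)$. Its centralizer in $K$ is finite, so the flow on the $5$-dimensional orbit space has no continuous symmetry coming from $K$. We use finite symmetries instead.

\subsection{The action and the multi-moment map}
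We keep the notation of Section \ref{sec4}. Every orbit contains a point $s(\theta)a$, with $a=a_0+a_1i+a_2j+a_3k=|a|q$. If $g$ normalizes $Q_8$, then $\bar g\rho(g)$ commutes with $i,j,k$, so it is a real matrix. Thus $g$ maps $s(\theta)a$ to $\pm s(\theta')ga\bar g$. In this way the normalizer permutes the indices $1,2,3$ of the $\lambda_a$ and of the coordinate axes simultaneously.

By \eqref{mu}, $\mu=R\diag(b_1,b_2,b_3)$, where $R$ is a rotation with diagonal entries $2q_0^2+2q_m^2-1$. We have $b_2b_3-b_1=\lambda_1^2-1$, and cyclically, and $\sum\lambda_m^2=6$. Hence $\tr(\cof\mu-\mu)=3-8\sum q_m^2\sin^2\theta_m$, and \eqref{P1} gives
\begin{equation}\label{P8}
P=(16x+10c)(4-D)-48\sum_{m=1}^3a_m^2\sin^2\theta_m .
\end{equation}

\subsection{The critical sets}
Let $\Sigma$ be the union of the orbits of the points $s(\pi)(a_0+a_1i)$. It is a plane bundle over $V_1$. The element $j$ acts on these points by $a_1\mapsto-a_1$. So the orbits in $\Sigma$ are copies of $\R\PP^2$ for $a_1=0$, and spheres otherwise.

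\begin{lemma}\label{S8}
Let $c>0$. Then $S=\Sigma\sqcup V_0$, with $\nu=0$ on $\Sigma$ and $\nu=40c^{6/5}$ on $V_0$.
\begin{enumerate}
\item At each orbit in $\Sigma$ exactly one leaf ends and exactly one starts. They close up as embedded copies of $\OO(-2)$ and $\OO(-4)$ if the orbit is a sphere, and of $\OO(-2)/\Z_2$ and $\OO(-4)/\Z_2$ otherwise.
\item The only leaf which ends at $V_0$ is open in the zero section. The leaves which start at $V_0$ are parametrized by a closed disc. Interior points give immersed copies of $\OO(-2)$. Boundary points give embedded copies of $\OO(-2)/\Z_2$, except for one, which gives $\OO(-4)/\Z_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S$ lies over $V_0\cup V_1$. Over $[s(\pi)]$ the circle acts by $a\mapsto e^{it}ae^{-it}$, with weights $0,2$ on $\C\oplus\C j$. Over $[s(0)]$ it acts by $a\mapsto e^{-3it}ae^{-it}$, with weights $4,2$. This gives $S$, and \eqref{P8} gives the values of $\nu$.

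At $[s(\pi)]$ the Hessian of $\nu$ is positive on the normal plane of $V_1$ in $S^4$, of weight $4$, and negative on $\C j$, of weight $2$. These weights and signs persist along the connected manifold $\Sigma$. So (1) follows from Lemma \ref{twodim}.

At $[s(0)]$ the Hessian is negative on the normal plane of $V_0$ in $S^4$. On the fibre,
\[
\nu=40c^{6/5}+c^{1/5}\big(72(a_0^2+a_1^2)+36(a_2^2+a_3^2)\big)+\cdots .
\]
So the outgoing trajectories, modulo the circle, form a weighted projective line $S^2$. The element $j$ acts on it as a reflection, and only one point of it gives a disc $\Delta$ of weight $4$. Lemma \ref{twodim} gives (2).
\end{proof}

\begin{lemma}\label{crit8}
Let $\lambda_\pm=(-1\pm\sqrt{17})/4$. There are three critical orbits of $f$ with $f\neq0$, all non-degenerate:
\[
\begin{array}{|c|l|c|c|c|}
\hline
&\text{Representative}&\text{Topology}&f&\text{Type}\\ \hline
L_1&s(\theta)i,\ \lambda_1=\lambda_+&S^3/\Z_4&(-7-17\sqrt{17})/2&\text{minimum}\\
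L_2&s(\theta)i,\ \lambda_1=\lambda_-&S^3/\Z_4&(-7+17\sqrt{17})/2&\text{index }2\\
L_3&s(0)&S^3/Q_8&64&\text{maximum}\\ \hline
\end{array}
\]
\end{lemma}

\begin{proof}
We have $f=32(1+\cos3\theta)-48\sum q_m^2\sin^2\theta_m$. At a critical point, $q$ is an eigenvector of $\diag(0,\sin^2\theta_1,\sin^2\theta_2,\sin^2\theta_3)$, and
\begin{equation}\label{crit}
2\sin3\theta+\sum q_m^2\sin2\theta_m=0 .
\end{equation}
Suppose first that $\sin3\theta\neq0$. Then $(\theta,q)$ are coordinates transverse to the orbits, so these conditions are also sufficient. A repeated eigenvalue occurs only when $|\sin3\theta|=1$, which \eqref{crit} excludes. It also excludes $q=\pm1$. So we may take $q=i$, and \eqref{crit} becomes $2\lambda_1^2+\lambda_1-2=0$.

Along $q=i$ we have $f=16\lambda_1^3+12\lambda_1^2-48\lambda_1-16$, which has a local minimum at $\lambda_+$ and a local maximum at $\lambda_-$. The Hessian is diagonal in $(\theta,q_0,q_2,q_3)$. It is positive in $q_0$, and has the sign of $\lambda_m^2-\lambda_1^2$ in $q_m$. Finally $\{\lambda_2,\lambda_3\}=\{(-\lambda_1\pm\sqrt{12-3\lambda_1^2})/2\}$, so up to order
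\begin{equation}\label{numbers}
(\lambda_1,\lambda_2,\lambda_3)\approx(0.78,\,1.20,\,-1.99)\text{ on }L_1,\qquad(-1.28,\,1.97,\,-0.69)\text{ on }L_2 .
\end{equation}
This gives the first two rows.

If $\sin3\theta=0$, we may take $\theta\in\{0,\pi\}$. Then $q\in\C$ or $q\in\C j$. In the second case the circle rotates $q$ to $j$, where \eqref{crit} fails. In the first case $f=0$ if $\theta=\pi$, and we obtain $L_3$ if $\theta=0$. Now $64-f$ is the sum of $16D$, which vanishes non-degenerately over $V_0$, and a non-negative function which equals $36(q_2^2+q_3^2)$ over $[s(0)]$. So $L_3$ is a non-degenerate maximum.
\end{proof}

\subsection{The leaves which end at $L_2$}
The involutions $J_m(v)=-e_mv\bar e_m$ preserve $\nu$ and the metric. Each is the composition of $v\mapsto-v$ with an element of $G_8$. On $s(\theta)a$, the map $J_m$ changes the signs of $a_0$ and $a_m$.

\begin{lemma}\label{L2}
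Let $c>0$. The leaves which end at $L_2$ form a two-parameter family. The leaf which starts at $s(\pi)(a_0+a_1i)$ belongs to it if and only if $a_0=0\neq a_1$. Exactly one leaf from $V_0$ belongs to it.
\end{lemma}

\begin{proof}
\emph{Necessity.} Take the point of $L_2$ ordered as in \eqref{numbers}. It is fixed by $J_2$. Modulo the tangent space of the orbit, its stable space has the directions $z,\theta,q_3$, on which $J_2$ is the identity. So its stable manifold has dimension $3$ and is fixed pointwise by $J_2$. In particular, a leaf which ends at $L_2$ is invariant under $v\mapsto-v$. If it starts on $\Sigma$, its initial orbit is invariant too, and so $a_0=0$. Also $a_1\neq0$, since the leaf which starts at $V_1$ lies in the zero section.

By \eqref{xdot} and \eqref{P8}, over the principal orbits of $S^4$,
\[
\dot\theta=-24(16x+10c)\sin3\theta-192\sum a_m^2\sin2\theta_m .
\]
So $\dot D<0$ on $\{D=2\}$, where $|\sin3\theta|=1$. A trajectory from $V_0$ therefore stays in $\{D<2\}$. Suppose that it converges to the above point of $L_2$. Its projection lies in the sphere $S^2\subset S^4$ fixed by $j$. On this sphere $D=2-2\cos3t$, where $t$ is the distance from the pole $\theta_2=0$. The limit point lies in the cap $t<\pi/6$, because $\lambda_2>\sqrt3$. So the whole projection lies in that cap, which meets $V_0$ only at the pole. In the unstable manifold of the pole, the fixed set of $J_2$ is a single disc, of weight $2$. So at most one leaf runs from $V_0$ to $L_2$, and its closure is $\OO(-2)/\Z_2$.

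\emph{Existence.} The common fixed set of $J_2$ and $J_3$ is the surface $\{s(\theta)ri:\theta,r\in\R\}$, so the flow preserves this surface. Consider the half-strip $0\leq\theta\leq\pi$, $r\geq0$ in it. Its edges are invariant. Indeed, $r=0$ lies in the zero section, $\theta=\pi$ lies in $\Sigma$, and $\theta=0$ is fixed by the reflection $\theta\mapsto-\theta$ induced by $je^{i\pi/4}$. Adding $r=\infty$ we obtain a closed rectangle. Its top edge meets $L_3$, $L_1$, $L_2$ once each, in this order, with $L_3$ at $\theta=0$.

At $(\theta,r)=(\pi/3,0)\in V_1$ the $r$-direction is stable. So a trajectory in the interior of the rectangle ends there. It has $\nu<0$, so it starts at $L_1$. It therefore separates $L_3$ from the edge $\theta=\pi$ and from the point $(2\pi/3,0)\in V_0$.

A trajectory enters the rectangle from that point, since the $r$-direction is unstable there. One also enters from each point $(\pi,r)$ with $r>0$, since $\partial_\theta^2P=18(16x+10c)-96x>0$ there. These trajectories have $\nu>0$ and are not in the zero section, so they do not end on $S$. They cannot reach $L_3$. Hence they end at $L_2$.
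\end{proof}

\subsection*{The main theorems}

\begin{theorem}[Generic case]\label{thm8}
Let $c>0$. The fibres of the $G_8$-invariant Cayley fibration of $M$ are the following.
\[
\begin{array}{|c|c|l|l|}
\hline
\text{Start}&\text{End}&\text{Topology}&\text{Family}\\ \hline
L_1&L_3&\R\PP^3\times\R\text{ or }(S^3/\Z_4)\times\R&\text{open and dense}\\
L_1&L_2&\R\PP^3\times\R\text{ or }(S^3/\Z_4)\times\R&\text{two parameters}\\
L_1&\Sigma&\OO(-2)\text{ or }\OO(-2)/\Z_2&\text{one for each orbit in }\Sigma\\
\Sigma&L_3&\OO(-4)\text{ or }\OO(-4)/\Z_2&\text{one for each orbit with }a_0\neq0\\
\Sigma&L_2&\OO(-4)&\text{one for each orbit with }a_0=0\neq a_1\\
\Sigma&V_0&S^4&\text{the zero section}\\
V_0&L_2&\OO(-2)/\Z_2&\text{one fibre}\\
V_0&L_3&\OO(-2),\ \OO(-2)/\Z_2\text{ or }\OO(-4)/\Z_2&\text{a closed disc minus a boundary point}\\ \hline
\end{array}
\]
All are smooth and embedded, except that the copies of $\OO(-2)$ in the last row have two sheets through $V_0$. The leaves which start at $L_1$ fibre a dense open set over the orbifold $\R^2\times(\R^2/\pm1)$, locally trivially over its smooth part. Distinct fibres meet exactly along $\Sigma\cup V_0$.
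\end{theorem}

\begin{proof}
By Proposition \ref{limits} and Lemma \ref{crit8}, a leaf starts at $L_1$, $\Sigma$ or $V_0$, and ends at $\Sigma$, $V_0$, $L_2$ or $L_3$. Since $\nu$ increases, a leaf which ends on $\Sigma$ starts at $L_1$. The last six rows now follow from Lemmas \ref{S8} and \ref{L2}.

The stabilizer $\Z_4$ of $s(\theta)i\in L_1$ acts on the normal coordinates $(\theta,q_0,q_2,q_3)$ through $\diag(1,1,-1,-1)$. So (B) gives the base, and shows that $\Gamma$ is $\Z_2$ or $\Z_4$ on the leaves from $L_1$. By Lemma \ref{L2}, all leaves which end at $L_2$ start at $L_1$, apart from a one-parameter family and one more leaf. This gives the second row. The leaves in rows two to eight lie in finitely many submanifolds of dimension at most $6$. So the first row is dense, and it is open by (B).
\end{proof}

By (A), the generic fibre converges to its two asymptotic cones with multiplicities $2$ and $4$.

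\begin{theorem}[Conical case]
The fibres of the $G_8$-invariant Cayley fibration of $M_0$ are those of the first five rows above, with $\Sigma\setminus V_1$ in place of $\Sigma$, the cones over $L_1$, $L_2$, $L_3$, and a two-parameter family asymptotic to the cone over $L_2$ at the vertex and to the cone over $L_3$ at infinity.
\end{theorem}

\begin{proof}
Use Remark \ref{cone}. Part (1) of Lemma \ref{S8} and the necessity of $a_0=0$ in Lemma \ref{L2} still hold. On the curve $q=i$, the gradient line of $f$ which leaves $\theta=\pi$ ends at $L_2$. The non-constant gradient lines which start at $L_2$ end at $L_3$. They give the last family, one of whose parameters is the scale.
\end{proof}

\section{Cayley submanifolds of cohomogeneity one}\label{sec9}

Let $c>0$. A connected immersed Cayley $N$ in $M$ has \emph{cohomogeneity one} if a closed connected subgroup of $K$ acts on it with $3$-dimensional principal orbits.

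\subsection{The possible actions}

\begin{lemma}\label{reduction}
Up to the action of $K$, either $N$ lies in the closure of a leaf of one of $G_1,\dots,G_8$, or $N$ has cohomogeneity one under $G_5\times\SO(2)$ and lies in the set $S$ of $G_5$.
\end{lemma}

\begin{proof}
If a $3$-dimensional subgroup has $3$-dimensional orbits in $N$, their union is connected and dense, and we are in the first case. Let $d\in\{0,2,3\}$ be the dimension of the orbits of the semisimple part of the group on a principal orbit. If $d=0$, a maximal torus is transitive. If $d=3$, the effective semisimple part has dimension at most $6$. It is then locally $\Sp(1)$, or $\Sp(1)^2$ with diagonal isotropy, and one factor is transitive.

If $d=2$, then $N$ has cohomogeneity one under $G\times\mathrm U(1)$, where $G$ is a non-abelian group from \eqref{groups} with $2$-dimensional generic orbits in $N$. The groups $G_1$ and $G_3$ have no such orbits, and $G_4$ has only two. For $G_2$ and $G_7$, $N$ is open in the zero section or in a fibre of $M\to S^4$, and we are in the first case. No circle commutes with $G_8$. The only circle commuting with $G_5$ is $\SO(2)\subset\Sp(2)$.
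\end{proof}

\subsection{The Cayley condition}
For $G_5$ we have $S=G_5Z$, where $Z$ is the fixed set of the circle $e^{it}$. This is the blow-up of $\C^2\subset\HH^2$ at the origin. Let $X_4$ generate $\SO(2)$. On $Z\cap M_0$ put
\[
i\beta=(\bar v_2v_1-\bar v_1v_2)/x,\qquad \delta=(v_1^2+v_2^2)/x,\qquad \beta^2+|\delta|^2=1 .
\]
The function $\beta$ extends to $Z$. The element $j$ acts on $Z$ by complex conjugation, so $(\beta,\delta)\mapsto(-\beta,\bar\delta)$. We have $\mu_1=i$, $\mu_2=j\delta$, $\mu_3=k\delta$ and $\mu_4=i\beta$. By \eqref{Psi} and \eqref{etaF},
\[
\tilde\nu:=-\Psi(X_2,X_3,X_4)|_Z=(c+x)^{1/5}\beta\big((16x+10c)\beta^2-12x(1-\Re\delta)\big).
\]
Along $Z$, the vector dual to $\Phi_c(\cdot,X_2,X_3,X_4)$ is fixed by the circle, so it is tangent to $Z$. Since $[X_2,X_3]$ vanishes on $Z$, Cartan's formula shows that this vector is $\frac{20}3\grad\tilde\nu$. Thus the Cayleys that we seek are swept out by the trajectories of $\tilde\nu$ in $Z$. These are taken modulo $\SO(2)$ and conjugation, which reverses time. The proof of Proposition \ref{limits} applies to their ends at infinity.

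At infinity $f=16\beta^3-12\beta(1-\Re\delta)$. At a critical point with $f\neq0$, $\delta$ is real, say $(\beta,\delta)=(\sin\psi,\cos\psi)$. There $f=6\sin2\psi-4\sin3\psi$, so $\psi=\pm2\pi/5$ or $\psi=\pm4\pi/5$, and $f=10\sin2\psi$. These points are non-degenerate. They give two orbits $\Lambda_1$ and $\Lambda_2$, respectively, both diffeomorphic to $S^2\times S^1$. By the sign of $f$, a trajectory which ends at infinity does so at $\Lambda_1$ if $\beta>0$ at late times, and at $\Lambda_2$ if $\beta<0$.

\subsection*{The main theorem}

\begin{theorem}\label{thm9}
Let $c>0$. Up to the action of $K$, every Cayley of cohomogeneity one in $M$ is contained in a fibre of one of the eight invariant fibrations, or in one of the following smooth Cayleys, which are invariant under $G_5\times\SO(2)$.
\begin{enumerate}
\item One copy of $S^2\times\R^2$, with end $\Lambda_1$.
\item Three copies of $S^1\times\R^3$ through each $\SO(2)$-orbit in $\mathcal M$ other than the core circle. One has end $\Lambda_1$ and two have end $\Lambda_2$.
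\item One immersed $S^1\times\R^3$, with two sheets through the core circle and end $\Lambda_2$.
\item Two-parameter families of copies of $S^2\times S^1\times\R$, with ends $\Lambda_1,\Lambda_2$ or $\Lambda_2,\Lambda_2$.
\item A one-parameter family of copies of $(S^2\times S^1\times\R)/\Z_2$, with end $\Lambda_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{reduction} we must list the trajectories of $\tilde\nu$. Its critical set is where $X_2,X_3,X_4$ are dependent. This consists of $\mathcal M$, where $\tilde\nu=0$, and of the conjugate points $o_\pm=\{x=0,\ \beta=\pm1\}$. Up to conjugation, a trajectory with a finite limit starts at such a point.

At $o_+$ the Hessian is negative along the zero section and positive on the fibre. So the trajectories which end at $o_+$, or start at $o_-$, lie in the zero section. The unstable manifold of $o_+$ is a smooth $\SO(2)$-invariant disc, and it sweeps out $S^2\times\R^2$. On it $\tilde\nu>0$, so $\beta$ stays positive. This gives (1).

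At $p\in\mathcal M$ let $Y=\frac12\sqrt{5(c+x(p))}\,\beta$, and let $U$ be the imaginary part of the fibre coordinate. These are orthonormal coordinates on the normal plane of $\mathcal M$ in $Z$, up to a common factor. The leading term of $\tilde\nu$ is a positive multiple of $Y^3-3YU^2$. Blow up $\mathcal M$ in polar coordinates, and divide the gradient by the distance to $\mathcal M$. On each boundary circle the field is the gradient of this cubic, which has six non-degenerate extrema with non-zero values.

As in (C), exactly three trajectories start at $p$, one with $\beta>0$ and two with $\beta<0$. Each is a smooth curve up to $p$, normal to $\mathcal M$. It sweeps out a $C^1$, hence smooth, copy of $S^1\times\R^3$. On it $\tilde\nu>0$, so the sign of $\beta$ is constant. On the core circle the first trajectory lies in the zero section, and $-I\in\SO(2)$ exchanges the other two. This gives (2) and (3).

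The remaining trajectories have both ends at infinity, and they correspond to the regular points of $\{\tilde\nu=0\}$. On $\{\beta=0\}\setminus\mathcal M$, the form $d\tilde\nu$ is a negative multiple of $d\beta$. So $\beta$ can only change sign from positive to negative. If it does, both ends are at $\Lambda_2$. Otherwise the trajectory crosses the other branch of $\{\tilde\nu=0\}$, and the ends are at $\Lambda_1$ and $\Lambda_2$. Finally, a trajectory is conjugate to itself modulo $\SO(2)$ exactly when it passes through $\delta=-1$. This gives (4) and (5).
\end{proof}

\appendix
\section{}\label{app}

In \cite[Section 6]{Tri21} the Cayley condition for $G_3$ is reduced to one ODE in $r$ and an angle $\alpha$. With $x=r^2$ and $\xi=(1+\sin\alpha)/2$, it reads
\begin{equation}\label{trinca}
\xi\big(3x-(8x+5c)\xi\big)\,dx+x\big(x-(16x+15c)\xi\big)\,d\xi=0 .
\end{equation}
It also follows from \eqref{xdot} and \eqref{P7}, with $u=0$ and $\xi=1-w$. For $c=0$ it is separable. Recall that a function is \emph{Liouvillian} if it is built from rational functions by algebraic operations, exponentials and quadratures.

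\begin{proposition}
For $c>0$, equation \eqref{trinca} has no Liouvillian first integral.
\end{proposition}

\begin{proof}
The birational substitution $y=5c\xi/x$ turns \eqref{trinca} into the Lotka--Volterra field
\[
X=\xi(3-8\xi-y)\,\partial_\xi+4y(1-6\xi-y)\,\partial_y .
\]
Liouvillian integrability of such fields is studied in general in \cite{MO01}; we give a direct argument for this one. By the theorem of Singer \cite{Sin92} and Christopher \cite{Chr99}, a Liouvillian first integral yields an integrating factor $\exp(A/B)\prod C_i^{l_i}$. Here $A,B,C_i$ are polynomials, and the curves $B=0$ and $C_i=0$ are invariant.

The field $X$ vanishes at $p=(1,-5)$, with eigenvalues $6\pm2\sqrt{19}$. Its divergence there is $12$, so no integrating factor is holomorphic and non-zero at $p$. Hence some irreducible polynomial $C$ vanishes at $p$ and satisfies $XC=kC$, with $k$ affine.

Restricting to the axes gives $C(0,y)=y^m(1-y)^n$ after scaling, and $k=4m-8N\xi-4(m+n)y$, where $N=\deg C(\xi,0)$. A saddle has exactly two invariant analytic branches, which are smooth and transverse. The point $(0,1)$ is a saddle, and one of its branches is $\xi=0$, so $n\leq1$. At the saddle $p$, the value $k(p)$ is one eigenvalue or the sum of both. As $k(p)=24m+20n-8N$ is an integer, it equals $12$. This forces $n=1$ and $N=3m+1$.

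It follows that $H=y^{-m}C$ satisfies $XH=-(8\xi+4y)H$. Write $H=1-y+H_1(y)\xi+\cdots$, where $H_1$ is a Laurent polynomial. The coefficient of $\xi$ gives
\[
4y(1-y)H_1'+3(1+y)H_1=-8-16y .
\]
The left side sends $y^d$ to $(4d+3)y^d+(3-4d)y^{d+1}$, and neither coefficient vanishes for an integer $d$. So $H_1$ is constant. Then $3H_1=-8$ and $3H_1=-16$, a contradiction.
\end{proof}

\end{document}
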